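# Ample line bundles on blown up varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an arbitrary ample divisor on a smooth complex projective $n$-fold, and blow up any number of general points. We prove that $dH'-\sum m_iE_i$ is ample exactly when its top self-intersection is positive, once $d$ exceeds an explicit bound that depends only on $n$ and on the multiplicities that occur. This follows from a form of the Nagata–Biran–Szemberg inequality that is uniform over all polarized $n$-folds, with an error exponentially small in the number of points.

## Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $X'\to X$ be the blow up of $r$ general points, with exceptional divisors $E_1,\dots,E_r$. A prime denotes the pullback of a divisor. For an ample divisor $H$ on $X$ and positive integers $d,m_i$, which of the divisors
$$M=dH'-\sum_{i=1}^r m_iE_i$$
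are ample?

Suppose that the $m_i$ are at most $m$ and take at most $s$ different values. We prove that $M$ is ample if and only if $M^n>0$, provided
$$d\ \ge\ \max\bigl\{\,5nm,\ \ 48\,m\,(s+\log 9m)^{1/n}\bigr\}.\tag{1}$$
This bound involves neither $X$, nor $H$, nor $r$.

The same theorem controls the Seshadri constant $\varepsilon(H;r)$ at $r$ very general points. For all $r\ge(5n)^nH^n$ it gives
$$\frac{H^n}{r+Ce^{-cr}}\ \le\ \varepsilon(H;r)^n\ \le\ \frac{H^n}{r},$$
with explicit constants $C,c>0$ that depend only on $n$.

For surfaces and $m=1$ the criterion is due to Küchle [K1], with the bound $d\ge3$. Xu [X2] treated $\mathbb P^2$ and Angelini [An] treated $\mathbb P^3$, again with $m=1$. Küchle [K2] showed in every dimension that $r\,\varepsilon(H;r)^n\to H^n$. Recently OpenAI [O1, O2] proved that $r\,\varepsilon(H;r)^n=H^n$ for large $r$. In the effective versions [Br, It, LU] the threshold is of order $(2q)^nH^n$, where $qH$ is very ample or at least base point free. But $q$ cannot be bounded in terms of $n$ and $H^n$, as one sees from products of curves of large gonality. So these results give no bound like (1).

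Our proof combines the differentiation method of Ein, Küchle and Lazarsfeld [EKL] with a degeneration from [O2]. We replace suitable groups of points by single points carrying a slightly preferred tangent direction. Differentiating a section with respect to such a direction costs very little vanishing. By letting the preference decrease geometrically from one group to the next, we make each group reduce the error by a fixed factor.

## Proofs

Let $L$ be an ample $\mathbb Q$-divisor on $X$, and let $\varepsilon(L)$ be its Seshadri constant at one very general point.

An *ellipsoid* consists of a point $p\in X$, a tangent direction $\xi$ at $p$, and real numbers $b>0$ and $a=(1+x)b$ with $0\le x\le\frac13$. Choose local coordinates at $p$ such that $\xi$ is the direction of the $z_1$-axis, and put
$$v\Bigl(\sum c_\alpha z^\alpha\Bigr)=\min_{c_\alpha\ne0}\Bigl(\frac{\alpha_1}{a}+\frac{\alpha_2+\dots+\alpha_n}{b}\Bigr).$$
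Since $b\le a\le 2b$, this valuation does not depend on the coordinates. The inequality $v\ge k$ imposes $ab^{n-1}k^n/n!+o(k^n)$ linear conditions, and $\operatorname{mult}_pf\le a\,v(f)$ for every $f$.

For an irreducible curve $C$ set
$$\omega(C)=\sum_\gamma\min\bigl(a\operatorname{ord}_\gamma z_1,\ b\operatorname{ord}_\gamma z_2,\dots,b\operatorname{ord}_\gamma z_n\bigr),$$
where $\gamma$ runs over the branches of $C$ at $p$. Each summand is the largest number $\omega_\gamma$ such that $\operatorname{ord}_\gamma f\ge\omega_\gamma v(f)$ for all $f$. We always have $\omega(C)\le a\operatorname{mult}_pC$. If no branch is tangent to $\xi$, then $\omega(C)=b\operatorname{mult}_pC$.

The following estimate takes the place of the inequality of Ein–Lazarsfeld [EL] and Xu [X1] for moving curves on a surface. Put $\kappa=n2^{n+1}$.

**Proposition.** *Consider ellipsoids $(p_i,\xi_i,a_i,b_i)$, $1\le i\le N$, with very general points and directions. Suppose that $a_i=(1+x_i)b_i\le\varepsilon(L)$ and $b_i\le B$ for all $i$. Put*
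$$\Delta_i=L^n-\sum_{l=1}^N b_l^n-\sum_{l=1}^{i}x_lb_l^n\qquad(0\le i\le N).$$
*Assume that $\Delta_0\ge(2B)^n$, and that $\Delta_i>\kappa x_iB^n$ for every $i\ge1$ with $x_i>0$. Then every irreducible curve $C\subset X$ satisfies*
$$L\cdot C\ \ge\ \sum_{l=1}^N\omega_l(C).$$

*Proof.* Let $P$ be the variety of all tuples $(p_l,\xi_l)$ with distinct points. Fix a countable algebraically closed field $F\subset\mathbb C$ over which $X$ and $L$ are defined, and take our tuple to be generic over $F$. Suppose that $C$ violates the inequality. Since $a_l\le\varepsilon(L)$, the curve passes through at least two of the points.

Let $i$ be the largest index such that $x_i>0$ and some branch of $C$ at $p_i$ is tangent to $\xi_i$. Put $i=0$ if there is no such index. For all $l>i$ we replace $a_l$ by $b_l$. This changes none of the numbers $\omega_l(C)$, and now
$$L^n-\sum_l a_lb_l^{n-1}=\Delta_i.\tag{2}$$

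Spread out the tuple and the curve over $F$. We obtain a smooth irreducible affine variety $T$, a smooth morphism $T\to P$, and a flat family $\mathcal C\subset X\times T$ of integral curves. The $F$-generic points of $T$ are conjugate under $\operatorname{Aut}(\mathbb C/F)$. At all of them the curve $C_t$ therefore has the same degree, incidences, tangencies and numbers $\omega_l$ as $C$.

For $0\ne\Phi\in H^0(X,kL)\otimes\mathcal O(T)$, write $v_l(\Phi)$ for the value of $v_l$ on $\Phi_t$ at very general $t$. Intersecting with $C_t$ shows:
$$\text{if $v_l(\Phi)\ge k$ for all $l$, then $\Phi$ vanishes on $\mathcal C$.}\tag{3}$$

A vector field $D$ on $T$ acts on $\Phi$ through the factor $\mathcal O(T)$. If $\operatorname{ord}_{\mathcal C}\Phi>0$, we claim that this order can be lowered by exactly one in each of the following ways.

- (a) If $p_l\in C$, by a derivative that lowers $v_l$ by at most $1/b_l$ and lowers no other $v_j$.
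- (b) If $i\ge1$, by a derivative that lowers $v_i$ by at most $1/b_i-1/a_i=x_i/a_i$ and lowers no other $v_j$.

We argue as in [EKL]. Let $P\to P'$ forget $(p_l,\xi_l)$ in case (a), and forget only $\xi_i$ in case (b). Then $\mathcal C\to X\times P'$ is dominant. In case (a) this holds because $C_t$ contains $p_l$. In case (b), fix a generic point of $P'$ and let $Z\subset X$ be the closure of the union of the curves $C_t$ lying over it. The tangent cone of $Z$ at $p_i$ contains every very general direction $\xi_i$, so $Z=X$.

By generic smoothness, the vector fields on $T$ tangent to the fibres of $T\to P'$ span the normal space of $\mathcal C$ in $X\times T$ at a general point. One of them, $D$, therefore satisfies $\operatorname{ord}_{\mathcal C}D\Phi=\operatorname{ord}_{\mathcal C}\Phi-1$.

To find the effect of $D$ on the valuation of an ellipsoid, take fixed local coordinates $y$ on $X$. Use adapted coordinates $z=g\cdot(y-p)$, where the matrix $g$ depends holomorphically on $(p,\xi)$ alone. If $\Phi=\sum c_\alpha(t)z^\alpha$, then
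$$D\Phi=\sum_\alpha(Dc_\alpha)z^\alpha+\sum_j(Dz_j)\frac{\partial\Phi}{\partial z_j},\qquad Dz=(Dg)g^{-1}z-g\,Dp.$$
So $v$ drops by at most $1/b$. It drops by at most $1/b-1/a$ if $Dp=0$, and it does not drop if $D$ fixes both $p$ and $\xi$. This proves (a) and (b).

Now let $\Phi$ satisfy $v_l(\Phi)=k\lambda_l$ with all $\lambda_l\ge1$, and put $k\sigma=\operatorname{ord}_{\mathcal C}\Phi$. Let $p_j\neq p_l$ lie on $C$. By (a) we may differentiate $\lfloor k(\lambda_j-1)b_j\rfloor$ times at $p_j$ and $\lfloor k(\lambda_l-1)b_l\rfloor$ times at $p_l$ while keeping all valuations at least $k$. By (3), the sum of these two integers is smaller than $k\sigma$. Applying this to the powers of $\Phi$ removes the rounding and gives
$$\sigma\ge(\lambda_j-1)b_j+(\lambda_l-1)b_l.\tag{4}$$
In the same way (b) gives
$$\sigma\ge(\lambda_i-1)\,a_i/x_i\qquad\text{if }i\ge1.\tag{5}$$
On the other hand, $k\sigma\le\operatorname{mult}_{p_l}\Phi_t$ whenever $p_l\in C$. Hence
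$$\sigma\le\lambda_la_l\qquad\text{if }p_l\in C.\tag{6}$$

Suppose that $i=0$. Then $a_l=b_l$, so (4) and (6) give $\lambda_jb_j\le b_j+b_l\le2B$. But $\Delta_0+b_j^n>(2B)^n$. By (2), a count of linear conditions over the field $\mathbb C(T)$ produces, for large divisible $k$, a section $\Phi$ with all $\lambda_l\ge1$ and $\lambda_jb_j>2B$. This is a contradiction.

Suppose that $i\ge1$. Since $a_l\le\frac43b_l$, (4) and (6) give $\sigma\ge\frac32\sigma-2B$, that is, $\sigma\le4B$. By (5),
$$\lambda_i\le1+\eta,\qquad\text{where }\eta=4Bx_i/a_i.$$
We have $b_i\eta=4Bx_i/(1+x_i)\le B$, and therefore
$$a_ib_i^{n-1}\bigl((1+\eta)^n-1\bigr)\le n\,a_i\eta\,(b_i+b_i\eta)^{n-1}\le\kappa x_iB^n<\Delta_i.$$
By (2), the same count produces a section $\Phi$ with all $\lambda_l\ge1$ and $\lambda_i>1+\eta$. This is again a contradiction. $\square$

We can now state the main result.

**Theorem.** *Let $L$ be an ample $\mathbb Q$-divisor on $X$ with $\varepsilon(L)\ge5m$. Let $m_1,\dots,m_r$ be real numbers in $(0,m]$ taking at most $s$ values, and put*
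$$\nu=\max\Bigl\{0,\ \sum_{i=1}^r\Bigl(\frac{m_i}{4m}\Bigr)^n-s\Bigr\}.$$
*If*
$$L^n-\sum_{i=1}^r m_i^n\ \ge\ n\,(6m)^n\exp\Bigl(-\frac{\nu}{n2^{n+3}}\Bigr),$$
*then $L'-\sum m_iE_i$ is ample on the blow up of $X$ at $r$ general points.*

*Proof.* Put
$$\delta=L^n-\sum m_i^n,\qquad U=\tfrac43(3m)^n,\qquad B^n=\tfrac{13}9(3m)^n.$$
Then $U+m^n\le B^n\le(4m)^n$.

For each value $\mu$, divide the indices with $m_i=\mu$ into as many blocks of $\lceil U/\mu^n\rceil$ indices as possible. The volume $\sum m_i^n$ of a block lies in $[U,B^n]$. For each $\mu$, the indices left over have total volume less than $U$. So the number $J$ of blocks is at least $\nu$. Let $W_1,\dots,W_J$ be their volumes.

Put $\rho=2\kappa/(2\kappa+1)$ and $x_i=\rho^i/3$ for $0\le i\le J$. To the $i$-th block attach an ellipsoid with
$$a_i=(1+x_i)b_i,\qquad a_ib_i^{n-1}=W_i.$$
These numbers satisfy
$$3m\le b_i\le B,\qquad b_i^n\ge\tfrac12B^n,\qquad a_i^n\le\bigl(\tfrac43\bigr)^{n-1}B^n=\tfrac{13}{12}(4m)^n<\varepsilon(L)^n.$$
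To each leftover index attach an ellipsoid with $a$ and $b$ equal to its multiplicity. We number these after the blocks.

Since $\rho\le e^{-1/(4\kappa)}$ and $J\ge\nu$, our hypothesis gives
$$\delta>\tfrac{26}{27}\,n(6m)^n\rho^J=\kappa x_JB^n.$$
For $0\le i\le J$ it follows that
$$\Delta_i=\delta+\sum_{l=i+1}^Jx_lb_l^n\ \ge\ \delta+\kappa B^n(x_i-x_J)\ >\ \kappa x_iB^n.$$
In particular $\Delta_0>\kappa B^n/3>(2B)^n$.

Thus the Proposition applies, and all its hypotheses on $L$ hold strictly. They remain true for $(1-\tau)L$, with $\tau>0$ small and rational. Now $L'-\sum m_iE_i$ is a proper convex combination of $(1-\tau)L'-\sum m_iE_i$ and the ample class $AL'-\sum m_iE_i$, $A\gg0$. Ampleness is also an open condition. So it suffices to prove the following implication: if our ellipsoids satisfy
$$L\cdot C\ge\sum_l\omega_l(C)\qquad\text{for all irreducible curves }C,\tag{7}$$
then $L'-\sum m_iE_i$ is nef at very general points.

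We translate (7) into a statement about jets. Write
$$S(c_1,\dots,c_n)=\Bigl\{\alpha\in\mathbb R_{\ge0}^n:\ \sum\alpha_j/c_j\le1\Bigr\}.$$
Say that a finite-dimensional space $V$ of holomorphic functions or sections *separates* simplices $S_1,\dots,S_N$ of this form if the following holds. There are $N$ distinct points, with local coordinates, such that the Taylor coefficients with exponents in $S_l$ at the $l$-th point can be prescribed arbitrarily, for all $l$ at once. This property survives small perturbations of $V$ and of the points, and multiplication of $V$ by a unit.

Fix $0<\theta<1$. Choose rational numbers $a_l'\in(\theta a_l,a_l)$ and $b_l'\in(\theta b_l,b_l)$, and an integer $q>0$ that clears their denominators and those of $L$. Let $\mathfrak a$ be the ideal sheaf cosupported at the points $p_l$ and generated there by
$$z_1^{qa_l'},\ z_2^{qb_l'},\ \dots,\ z_n^{qb_l'}.$$
Let $\pi$ be the blow up of $\mathfrak a$ and $G$ its exceptional Cartier divisor. By (7), and because $-G$ is $\pi$-ample, $\theta'q\,\pi^*L-G$ is nef for some $\theta'<1$. Hence $q\pi^*L-G$ is ample.

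Serre vanishing and [La, Lemma 5.4.24] now give $H^1(X,\mathcal O(kqL)\otimes\mathfrak a^k)=0$ for $k\gg0$. No monomial of $\mathfrak a^k$ at $p_l$ has its exponent in $\theta kq\,S(a_l,b_l,\dots,b_l)$. Thus, for arbitrarily large $k$,
$$H^0(X,kL)\ \text{ separates the simplices }\ \theta k\,S(a_l,b_l,\dots,b_l).\tag{8}$$

It remains to break each ellipsoid up into the points of its block. For a convex body $Q\subset\mathbb R^n$, let $V(Q)$ be the space of Laurent polynomials on $(\mathbb C^*)^n$ with exponents in $Q$. We need two lemmas. The first is a weighted form of a familiar gluing principle; compare [Bi, RR].

**Lemma 1.** *Suppose that $V$ separates $S_1,\dots,S_N$, and that each $V(S_l)$ separates simplices $S_{l1},S_{l2},\dots$. Then $V$ separates the collection of all the $S_{lj}$.*

*Proof of Lemma 1.* Write $S_l=\{\alpha\ge0:\langle w_l,\alpha\rangle\le1\}$. For each lattice point $\alpha\in S_l$ choose $f_{l\alpha}\in V$ whose coefficient of $z^\alpha$ at the $l$-th point is $1$, and whose other prescribed coefficients vanish.

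Near the $j$-th point rescale the coordinates by $t^{w_j}$, and let $t\to0^+$. All monomials with unprescribed coefficients have weight greater than $1$. So $t^{-\langle w_l,\alpha\rangle}f_{l\alpha}$ converges, locally uniformly on $\mathbb C^n$, to $z^\alpha$ if $j=l$ and to $0$ if $j\ne l$. The limit of the span is $\bigoplus V(S_l)$ on a disjoint union of $N$ copies of $\mathbb C^n$. It separates all the $S_{lj}$, hence so does $V$. $\square$

The second lemma is the degeneration of OpenAI [O2]; see [It, Proposition 8.1] and [LU, §1.5] for expositions. We include a proof of the form we need.

**Lemma 2.** *Let $a\ge b\ge3h>0$, and suppose that $ab^{n-1}=Kh^n$ for an integer $K$. Then for every $\theta<1$ and all sufficiently large real $k$, the space $V(kS(a,b,\dots,b))$ separates $K$ copies of $\theta k\,S(h,\dots,h)$.*

*Proof of Lemma 2.* For convex bodies write $Q\succ R$ if, for every $\theta<1$ and all large $k$, the space $V(kQ)$ separates every collection that $V(\theta kR)$ separates. This relation is transitive, and it holds if $R$ is the image of $Q$ under $GL_n(\mathbb Z)$.

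To prove $Q\succ R$, it suffices to degenerate $V(kQ)$, for large $k$, to a space containing $V(kR')$, where $R'$ is any given compact convex subset of the interior of $R$. Indeed, for suitable $R'$ and large $k$, an integral translate of $\theta kR$ lies in $kR'$.

We begin in the plane. Suppose that $R$ is obtained by *shaking* $Q$, that is, by sliding every vertical chord until it starts on the horizontal axis. Then $Q\succ R$. For if the chord of $kQ$ over an integer $i$ has length $\ell$, then $V(kQ)$ contains the functions $y_1^iy_2^{c_i}(y_2-1)^j$, for some integer $c_i$ and all $0\le j\le\ell-1$. After substituting $y_2=1+tz$ and dividing by $t^j$, these tend to $y_1^iz^j$ as $t\to0$. Horizontal shaking works in the same way.

We claim that
$$S(a,b)\succ S(w,ab/w)\qquad\text{whenever }a\ge b\text{ and }w\ge3a.\tag{9}$$
Put $c=b/3$. Write $w=qc+e_2$ with $q\in\mathbb Z$ and $0<e_2\le c$, and put $e_1=3a-e_2$. The irreducible cubic $\Gamma=y_1^3+y_2^3-y_1y_2$ equals $u_1u_2$ in suitable analytic coordinates at its node. Order the monomials $u^\alpha$ by the weight $\alpha_1/e_1+\alpha_2/e_2$, breaking ties lexicographically. Let $A_k$ be the set of least exponents of the nonzero elements of $V(kS(a,b))$.

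Write such an element as $\Gamma^lf$ with $\Gamma\nmid f$. For the weights $(1/a,1/b)$ on $(y_1,y_2)$ the cubic has degree $1/c$. Since $a\ge b$, the ordinary degree of $f$ is at most $a(k-l/c)$. By Bézout's theorem, the orders of $f$ on the two branches of the node add up to at most $(e_1+e_2)(k-l/c)$. So $f$ contains a pure power of $u_1$ or $u_2$ of weight at most $k-l/c$.

The least exponent of $\Gamma^lf$ therefore lies in $(l,l)+(k-l/c)S(e_1,e_2)$. This shows that
$$A_k\subset kQ,\qquad Q=\operatorname{conv}\{(0,0),\,(e_1,0),\,(c,c),\,(0,e_2)\}.$$
The area of $Q$ is $ab/2$, and $\#A_k=\dim V(kS(a,b))$. So $A_k$ misses only $o(k^2)$ lattice points of $kQ$.

Let $Q'$ be compact in the interior of $Q$. For large $k$, every lattice point of $kQ'$ is a sum of two lattice points of $\frac k2Q$ in at least a fixed positive multiple of $k^2$ ways. Since $A_{k/2}+A_{k/2}\subset A_k$, it lies in $A_k$. Rescaling $u_1,u_2$ with slightly perturbed weights degenerates $V(kS(a,b))$ to the span of the $u^\alpha$ with $\alpha\in A_k$. Hence $S(a,b)\succ Q$.

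Apply $(i,j)\mapsto(i-j,j)$ to $Q$ and shake vertically. The result is the triangle with vertices $(-e_2,0)$, $(e_1,0)$, $(0,c)$. The shear $(i,j)\mapsto(i+qj,j)$ moves its top vertex to $(qc,c)$, where $qc\ge e_1$. A second vertical shaking gives a triangle with horizontal base of length $qc+e_2=w$ and area $ab/2$. A horizontal shaking turns it into $S(w,ab/w)$. This proves (9).

Next we show that (9) remains true with further intercepts $c_3,\dots,c_n$ on both sides. With $|\gamma|=\sum_{j\ge3}\gamma_j/c_j$ we have
$$V(kS(a,b,c_3,\dots,c_n))=\bigoplus_\gamma y^\gamma\,V\bigl((k-|\gamma|)S(a,b)\bigr).$$
For $|\gamma|\le\theta k$ and $k$ large, (9) shows that $V((k-|\gamma|)S(a,b))$ separates $\theta(k-|\gamma|)S(w,ab/w)$. This simplex contains $(\theta k-|\gamma|)S(w,ab/w)$.

For fixed $k$, each of these finitely many separation conditions is nonempty and Zariski open in the choice of a point and a finite jet of coordinates. So they hold simultaneously. The whole space therefore separates $\theta kS(w,ab/w,c_3,\dots,c_n)$ at a point with $y_3=\dots=y_n=0$, and hence at nearby points of the torus. Lemma 1 gives the desired relation $\succ$.

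Since $b\ge3h$, we may apply this $n-1$ times, each time multiplying the first intercept by $b/h$. We obtain
$$S(a,b,\dots,b)\succ S(Kh,h,\dots,h).$$
In $V(kS(Kh,h,\dots,h))$, the coefficient of a monomial of degree $j$ in $y_2,\dots,y_n$ is an arbitrary polynomial in $y_1$ of degree at most $K(kh-j)$. Hermite interpolation at $K$ points of the $y_1$-axis shows that this space separates $K$ copies of $\theta kS(h,\dots,h)$ as soon as $(1-\theta)kh\ge1$. These points can again be moved into the torus. $\square$

We return to the Theorem. A block of $K$ indices of multiplicity $\mu$ has $a_l\ge b_l\ge3\mu$ and $a_lb_l^{n-1}=K\mu^n$, so Lemma 2 applies to it. Together with (8) and Lemma 1, this shows that, for arbitrarily large $k$, the space $H^0(X,kL)$ simultaneously separates jets of orders $\lfloor\theta^2km_i\rfloor$ at some $r$ distinct points. It then does so at general points $q_1,\dots,q_r$.

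Let $C$ be an irreducible curve through $q_j$. There is a section of $kL$ with multiplicity $\lfloor\theta^2km_i\rfloor$ at each $q_i$ whose tangent cone at $q_j$ does not contain that of $C$. It does not vanish on $C$, so
$$k\,L\cdot C\ge\sum_i\lfloor\theta^2km_i\rfloor\operatorname{mult}_{q_i}C.$$
At very general points we may let $k\to\infty$ and then $\theta\to1$ along sequences. Thus $L'-\sum m_iE_i$ is nonnegative on all strict transforms of curves. It is positive on the curves in the $E_i$, so it is nef. $\square$

**Corollary 1.** *Let $H$ be an ample divisor on $X$, and let $m_1,\dots,m_r$ be positive integers, at most $m$, taking at most $s$ values. If the integer $d$ satisfies (1), then $M=dH'-\sum m_iE_i$ is ample on the blow up at general points if and only if $M^n>0$.*

*Proof.* An ample divisor has $M^n>0$. Conversely, assume $M^n>0$ and put $L=dH$. By [EKL], every ample divisor on an $n$-fold has Seshadri constant at least $1/n$ at a very general point. So $\varepsilon(L)\ge5m$.

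If $M^n\ge n(6m)^n$, the Theorem applies at once. Otherwise $\sum m_i^n>d^n-n(6m)^n$, and (1) gives
$$\nu\ \ge\ 12^n(s+\log9m)-n\bigl(\tfrac32\bigr)^n-s\ \ge\ 12^n\log 9m\ \ge\ n^22^{n+3}\log9m.$$
The error term in the Theorem is then at most $n(6m)^n(9m)^{-n}\le1$. Since $M^n$ is a positive integer, the Theorem applies again. $\square$

For $m=1$, condition (1) holds as soon as $d\ge\max\{5n,86\}$.

**Corollary 2.** *Let $L$ be an ample $\mathbb Q$-divisor with $\varepsilon(L)\ge5(L^n/r)^{1/n}$. Then*
$$\frac{L^n}{r+\eta_r}\le\varepsilon(L;r)^n\le\frac{L^n}{r},\qquad\text{where}\quad\eta_r=n6^n\exp\Bigl(-\frac{4^{-n}r-1}{n2^{n+3}}\Bigr).$$
*If $L$ is integral, this holds for all $r\ge(5n)^nL^n$.*

*Proof.* The upper bound holds because a nef class has nonnegative top self-intersection. For the lower bound, apply the Theorem with $s=1$ and $m_i=m=(L^n/(r+\eta_r))^{1/n}$. The last assertion follows from the bound $\varepsilon(L)\ge1/n$ of [EKL]. $\square$

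## Remark

A line through two points of $\mathbb P^n$ shows that any bound replacing (1) must exceed $2m$. So for equal multiplicities the dependence on $m$ is optimal up to a factor of order $(\log m)^{1/n}$. The factor $n$ in (1) enters only through [EKL]; the term $5nm$ may be replaced by $5m/\varepsilon(H)$.

We do not prove that the error $\eta_r$ can be removed. The argument has one tangent direction to vary for each block, and these finitely many parameters leave a positive error. Whether $\varepsilon(L;r)^n=L^n/r$ holds for every ample divisor and all $r\ge C(n)L^n$ is not settled here.

## References

[An] F. Angelini, *Ample divisors on the blow up of $\mathbb P^3$ at points*, arXiv:alg-geom/9607022.

[Bi] P. Biran, *Constructing new ample divisors out of old ones*, Duke Math. J. 98 (1999).

[Br] J. Bruce, *A tropical viewpoint on the Nagata–Biran–Szemberg conjecture*, arXiv:2610.41931.

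[EKL] L. Ein, O. Küchle, R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. 42 (1995), 193–219.

[EL] L. Ein, R. Lazarsfeld, *Seshadri constants on smooth surfaces*, Astérisque 218 (1993), 177–186.

[It] A. Ito, *Nagata's conjecture and multipoint Seshadri constants via Newton–Okounkov bodies*, arXiv:2612.12634.

[K1] O. Küchle, *Ample line bundles on blown up surfaces*, arXiv:alg-geom/9410011.

[K2] O. Küchle, *Multiple point Seshadri constants and the dimension of adjoint linear series*, Ann. Inst. Fourier 46 (1996).

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[LU] A. Laface, L. Ugaglia, *Maximal multipoint Seshadri constants and non-polyhedral nef cones*, arXiv:2612.07738.

[O1] OpenAI, *Maximal Seshadri constants on arbitrary polarized surfaces*, preprint, github.com/openai/math, 2026.

[O2] OpenAI, *Maximal multipoint Seshadri constants in higher dimensions*, preprint, github.com/openai/math, 2026.

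[RR] J. Roé, J. Ross, *An inequality between multipoint Seshadri constants*, arXiv:0804.1662.

[X1] G. Xu, *Curves in $\mathbb P^2$ and symplectic packings*, Math. Ann. 299 (1994).

[X2] G. Xu, *Divisors on the blow up of the projective plane*, Manuscripta Math. 86 (1995).
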